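\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\va}{{\mathbf a}}
\newcommand{\vb}{{\mathbf b}}
\newcommand{\vc}{{\mathbf c}}
\newcommand{\vd}{{\mathbf d}}
\newcommand{\ve}{{\mathbf e}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\gb}{{\bar g}}
\newcommand{\dg}{\rightsquigarrow}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Lifted $g$-numbers and an inequality of Kalai]{Lifted $g$-Numbers of Polytopes and an Inequality of Kalai}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $F$ be a nonempty proper face of a convex polytope $P$, and let $P/F$ be the quotient polytope. The join $F*(P/F)$ has the same dimension as $P$, and it too has $F$ as a face with quotient $P/F$. Its toric $g$-polynomial is $g(F)g(P/F)$. So the inequality conjectured by Kalai \cite{K}, and proved for rational polytopes by Braden and MacPherson \cite{BM}, can be written
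\[g_k(P)\ge g_k\bigl(F*(P/F)\bigr).\]
It is now known for all polytopes, by the combinatorial intersection cohomology of \cite{BBFK,BL} and Karu's hard Lefschetz theorem \cite{Ka}; see \cite{Br}.

The $g$-numbers record only a small part of the flag vector. All of it is recorded by the $\vc\vd$-index $\Psi(P)$, a polynomial in two noncommuting variables. A linear function of flag vectors can itself be written as a $\vc\vd$-polynomial (\S 1). Let $g_k^m$ be the one that gives $g_k$ on $m$-dimensional polytopes. Multiplying it on both sides by words in $\vc$ and $\vd$ gives the {\em lifted $g$-numbers} $u\,g_k^m\,v$. In each dimension these span all linear functions of the flag vector.

Theorem \ref{main} says that
\[(u\,g_k^m\,v)(P)\ \ge\ (u\,g_k^m\,v)\bigl(F*(P/F)\bigr)\ \ge\ 0\]
for all $k$ and $m$, all words $u$ and $v$, and all polytopes $P$ of the matching dimension, rational or not. Kalai's inequality is the case in which both words are empty. For every $F$ and $P/F$ the first bound is attained, namely by the join.

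The closest earlier results, besides those above, are these. Ehrenborg \cite{E} introduced lifting, and proved that $u\,g_k^m\,v$ is nonnegative provided that $u$ does not end in $\vc$ and $v$ does not begin with $\vc$. He conjectured, in the wider setting of Gorenstein* lattices, that lifted inequalities are minimized by the simplex. Corollary \ref{simplex} proves this for polytopes and all $g$-numbers, with no condition on the words. Billera and Ehrenborg \cite{BiE} bounded $\Psi(P)$ below in terms of $F$, $P/F$ and the pyramids over them; see also \cite{EK}. The case $k=0$ of our theorem is the sharp form of their bounds.

The method of \cite{BM} is to write $g(P)-g(F)g(P/F)$ in terms of nonnegative relative polynomials. The lifts of these polynomials can be negative (\S 3), so we argue differently. The join is a limit of projective images of $P$, and we show that a lifted $g$-number cannot increase in a limit. There are two steps. A sweeping argument shows that this property, together with a version of it for the part of a polytope on one side of a hyperplane, survives multiplication by $\vc$ and by $\vd$. An exact formula for the change of the flag vector in a limit then gives both versions for $g_k^m$. Positivity enters that formula through the theorem of Braden and MacPherson, which we use and do not reprove.

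Section 1 collects definitions and known facts, \S 2 states the results, and \S 3 gives examples and says what remains unproved. The proof occupies \S\S 4--6, which have their own short introduction.

\section{Flag forms of polytopes}

Let $\va,\vb$ be noncommuting variables of degree one, and put
\[\ve=\va-\vb,\qquad \vc=\va+\vb=\ve+2\vb,\qquad \vd=\va\vb+\vb\va=\vc\vb+\vb\ve.\]
Let $P$ be a polytope of dimension $n\ge0$. To a chain of nonempty proper faces attach the word $w_0\cdots w_{n-1}$, where $w_i=\vb$ if the chain has a face of dimension $i$ and $w_i=\ve$ otherwise. The sum of these words over all chains, including the empty chain, is $\Psi(P)$. Sorting chains by their smallest face gives
\begin{equation}\label{T}
\Psi(P)=\sum_{\emptyset\ne G\le P}T_P(G),\qquad
T_P(G)=\begin{cases}\ve^{\dim G}\,\vb\,\Psi(P/G)&\text{if }G\ne P,\\ \ve^n&\text{if }G=P.\end{cases}
\end{equation}
By \cite{BB,BK}, $\Psi(P)$ is a polynomial in $\vc$ and $\vd$, and as $P$ varies these polynomials span all homogeneous $\vc\vd$-polynomials of degree $n$.

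Take the inner product for which the $\vc\vd$-words are orthonormal. A {\em form} of degree $n$ is a homogeneous real $\vc\vd$-polynomial $H$ of degree $n$, regarded as the function $H(P)=\langle H,\Psi(P)\rangle$ on $n$-polytopes. Every linear combination of flag numbers is given by a unique form. If $H^*$ is obtained from $H$ by reversing each word, then $H^*(P)=H(P^*)$, where $P^*$ is the polar polytope.

Recall Stanley's definition \cite{S1}. One has $g(\emptyset)=1$ and
\[h(P)=\sum_{\emptyset\le G<P}(q-1)^{n-1-\dim G}g(G),\]
and $g(P)=\sum_k g_k(P)q^k$ is the part of $(1-q)h(P)$ in degrees at most $n/2$. The coefficients of $h(P)$ satisfy $h_i=h_{n-i}$ \cite{S1}, and $g$ is multiplicative on joins \cite{K}. For $0\le k\le m/2$ let $g_k^m$ be the form of degree $m$ that gives $g_k$, and let $\gb_k^m=(g_k^m)^*$. In particular $g_0^m=\vc^m$.

The next identity can be read off from the formulas of Bayer and Ehrenborg \cite{BaE}. We include a proof.

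\begin{lemma}\label{gc}
For $0\le k\le m/2$ we have $g_k^m\,\vc=g_0^{m+1}+\dots+g_k^{m+1}$.
\end{lemma}
\begin{proof}
Define linear maps $h,g$ on homogeneous polynomials in $\ve,\vb$ by $h(1)=1$, $h(x\ve)=(q-1)h(x)$ and $h(x\vb)=g(x)$, where $g(x)$ is the part of $(1-q)h(x)$ in degrees at most $(\deg x)/2$. Sorting chains by their largest face shows that these maps send $\Psi(P)$ to $h(P)$ and $g(P)$.

Write $\equiv$ for agreement in degrees at most $m/2$. Let $x$ and $y$ be $\vc\vd$-polynomials of degrees $m$ and $m-1$. Then
\[h(x\vc)=(q-1)h(x)+2g(x)\equiv g(x).\]
The symmetry of $h(y)$ gives $(1-q)h(y)\equiv g(y)$, so also $h(y\vc)\equiv g(y)$. Hence $h(y\vd)=g(y\vc)+(q-1)g(y)\equiv0$. Thus the coefficient of $q^k$ in $h(x\vc+y\vd)$ is $\langle g_k^m,x\rangle$. Since $h_k=g_0+\dots+g_k$, this is the assertion.
\end{proof}

The relative polynomials $g(P,F)$ of \cite{BM} are defined, for all faces $F$ including $\emptyset$ and $P$, by
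\begin{equation}\label{rel}
\sum_{F\le E\le P}g(E,F)\,g(P/E)=g(P).
\end{equation}
Thus $g(P,P)=g(P)$, and $g(P,S)=g(P)-g(S)$ for a facet $S$.

\begin{thm}[\cite{BM,BBFK,BL,Ka}]\label{BMthm}
For every polytope $P$ and face $F$, the coefficients of $g(P,F)$ are nonnegative. If $F'\le F$, then
\[g(P,F)=\sum_{F'\le E\le P}g(E,F')\,g\bigl(P/E,(E\vee F)/E\bigr),\]
where $E\vee F$ is the smallest face containing $E$ and $F$.
\end{thm}

The identity is combinatorial, and is proved for all polytopes in \cite{BM}. Nonnegativity is proved there in the rational case. In general, the combinatorial intersection cohomology sheaf of the cone over $P$ remains flabby and locally free when it is restricted to the star of $F$ and extended by zero. It therefore splits into shifted minimal sheaves, indexed by the faces $E\ge F$. Karu's theorem computes the stalks, and comparison with \eqref{rel} shows that the graded multiplicity at $E$ is $g(E,F)$. See \cite{BL} and \cite[\S 2]{Br}.

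Keeping only the term $E=S$ in the identity, we obtain, coefficientwise,
\begin{equation}\label{facet}
g(P,F)\ge g(S,F')\quad\text{if $S$ is a facet, $F\not\le S$ and $F'\le F\cap S$.}
\end{equation}

We also need a version of $g(P,F)$ for the whole flag vector. For a chain $C=(E_1<\dots<E_l)$ of nonempty proper faces, put $|C|=l$ and
\[P^C=E_1*(E_2/E_1)*\dots*(P/E_l),\]
with $P^C=P$ if $l=0$. For a nonempty face $F$ define
\[\Psi(P,F)=\sum_C(-1)^{|C|}\Psi(P^C),\]
summing over the chains, possibly empty, whose members all contain $F$. Sorting by the largest member shows that $\sum_C(-1)^{|C|}g(P^C)$ satisfies the recursion \eqref{rel}. Hence
\begin{equation}\label{relpsi}
\langle g_k^n,\Psi(P,F)\rangle=g_k(P,F).
\end{equation}

\section{Lifted $g$-numbers}

\begin{defn}
A {\em lifted $g$-number} is a form $u\,g_k^m\,v$ or $u\,\gb_k^m\,v$, where $0\le k\le m/2$ and $u,v$ are arbitrary $\vc\vd$-words, possibly empty.
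\end{defn}

Here is our main result.

\begin{thm}\label{main}
Let $H$ be a lifted $g$-number of degree $n$. For every $n$-polytope $P$ and every nonempty proper face $F$,
\[H(P)\ge H\bigl(F*(P/F)\bigr)\ge0.\]
\end{thm}

\begin{cor}\label{simplex}
Among polytopes of a given dimension, the simplex minimizes every lifted $g$-number.
\end{cor}
\begin{proof}
Write $P=\Delta*P_0$, where $\Delta$ is a simplex, possibly empty, and $P_0$ is nonempty. If $\dim P_0>0$, apply the theorem to a vertex $x$ of $P_0$. This replaces $P$ by $(\Delta*x)*(P_0/x)$ without increasing $H$. Repeat until $P_0$ is a point.
\end{proof}

We will obtain Theorem \ref{main} from a statement about limits.

\begin{defn}
A {\em degeneration} $P\dg Q$ is a sequence of $n$-polytopes in an $n$-dimensional affine space, with vertices labelled $1,\dots,N$, such that
\begin{itemize}
\item all of them have the same labelled combinatorial type, denoted $P$;
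\item the vertices converge to {\em limit points} $x_1,\dots,x_N$, whose convex hull $Q$ has dimension $n$.
\end{itemize}
A form $H$ of degree $n$ is {\em stable} if $H(P)\ge H(Q)\ge0$ for every such degeneration.
\end{defn}

The limit points may coincide, and they need not be vertices of $Q$. Constant sequences are allowed. We freely discard finitely many terms of the sequence, and write $P$ for any of the remaining terms.

\begin{lemma}\label{join}
There is a degeneration $P\dg F*(P/F)$ for every nonempty proper face $F$ of $P$.
\end{lemma}
\begin{proof}
Let $\sigma\subset\R^{n+1}$ be the cone over $P$. Split $\R^{n+1}$ as the span of the cone over $F$ plus a complement. Write the generators of the extreme rays of $\sigma$ as $(y_i,z_i)$, so that $z_i=0$ exactly for the vertices of $F$. Keep the generators with $z_i=0$, and replace the others by $(\eps y_i,z_i)$. For $\eps>0$ the new vectors generate the image of $\sigma$ under $(y,z)\mapsto(\eps y,z)$. For $\eps=0$ they are nonzero and generate the cone over $F*(P/F)$. Choose a linear function positive on them at $\eps=0$, intersect the cones with the hyperplane where it equals $1$, and let $\eps\to0$.
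\end{proof}

So Theorem \ref{main} follows once we know that every lifted $g$-number is stable. This is Theorem \ref{final}.

\section{Examples and limitations}

Nothing in this section is needed for the proof.

In dimension five,
\[g_1^5=\vd\vc^3-4\vc^5,\qquad g_2^5=\vd^2\vc-\vc^2\vd\vc-2\vd\vc^3+5\vc^5.\]
The lift $\vc\,g_2^5$ is of a kind not allowed in \cite{E}. The words $\vc\vd^2\vc$, $\vc^3\vd\vc$ and $\vc\vd\vc^3$ have coefficients $42$, $14$ and $14$ for the $6$-simplex. So Corollary \ref{simplex} gives
\[\langle\vc\vd^2\vc-\vc^3\vd\vc-2\vc\vd\vc^3,\ \Psi(P)\rangle\ge0\]
for all $6$-polytopes, with equality for the simplex.

Theorem \ref{main} is not a linear consequence of its two extreme cases, $u=v=1$ and $k=0$. For instance, $\vd\vc^3+2\vd^2\vc$ has nonnegative coefficients and pairs nonnegatively with every $g_k^5$ and $\gb_k^5$. But its pairing with $\vd\,\gb_1^3=\vd\vc\vd-2\vd\vc^3$ is $-2$.

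Two natural extensions of the theorem are false. First, the positivity in Theorem \ref{BMthm} does not lift. If $x$ is a vertex of the $3$-cube $P$, then the polytopes $P^C$ are the cube, three square pyramids, and tetrahedra, and
\begin{align*}
\Psi(P,x)&=(\vc^3+4\vc\vd+6\vd\vc)-3(\vc^3+3\vc\vd+3\vd\vc)+2(\vc^3+2\vc\vd+2\vd\vc)\\
&=\vd\vc-\vc\vd.
\end{align*}
This pairs negatively with $g_0^1\,\vd=\vc\vd$. Second, lifting cannot be replaced by Kalai's convolution \cite{K}, the other standard way to produce nonnegative forms. The convolution $\sum_{\dim G=2}g_1(G)$ is $0$ on the octahedron. It is $1$ on the square pyramid, which is the join of a vertex of the octahedron with its quotient.

We do not prove the theorem for spheres which are not polytopal. For Gorenstein* lattices it would contain Stanley's conjecture that their $g$-numbers are nonnegative, and both steps of our argument use convexity.

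\section*{Introduction to \S\S 4--6}

In \S 4 we attach a polynomial $\Lambda$ to the part of a polytope on one side of a hyperplane. We call a stable form {\em strongly stable} if its pairing with $\Lambda$ also behaves well in limits. Left multiplication by $\vd$ turns a stable form into a strongly stable one, and left multiplication by $\vc$ preserves strong stability.

Section 5 is independent of \S 4. It shows that for any degeneration $P\dg Q$, the difference $\Psi(P)-\Psi(Q)$ is a sum of relative terms $\Psi(P_w,F_w)$. The polytopes $P_w$ are the limits seen at the various scales of the degeneration. In \S 6 we deduce that $g_k^m$ is strongly stable, and finish the proof.

\section{Sweeps}

A {\em cut} of a polytope $P$ is an affine function $\lambda$ which takes both signs on $P$ and vanishes at no vertex. The set $U$ of vertices at which $\lambda<0$ is then called a {\em cap}. Let $S_U=P\cap\{\lambda=0\}$. The nonempty faces of $S_U$ are the sets $G\cap S_U$, where $G$ is a face with vertices both in and outside $U$. Passing from $G$ to $G\cap S_U$ lowers the dimension by one and preserves the quotient, so
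\begin{equation}\label{cross}
T_P(G)=\ve\,T_{S_U}(G\cap S_U).
\end{equation}
Let $A(P,U)$ be the sum of $T_P(G)$ over the nonempty faces whose vertices all lie in $U$, and put
\[\Lambda(P,\lambda)=\Lambda(P,U)=A(P,U)-\vb\,\Psi(S_U).\]
This is zero if $U$ is a single vertex. From \eqref{T} and \eqref{cross} we get
\begin{equation}\label{two}
\Psi(P)=\Lambda(P,\lambda)+\Lambda(P,-\lambda)+\vc\,\Psi(S_U).
\end{equation}

The next lemma describes what happens when a cap is enlarged by a set $Y$. When $Y$ is a single vertex it is the recursion behind Lee's sweeping formula \cite{L}, which is dual to Stanley's shelling argument \cite{S2}. We need to pass many vertices at once.

\begin{lemma}\label{three}
Partition the vertices of $P$ into nonempty sets $X,Y,Z$, where $X$ and $X\cup Y$ are caps. Let $\mu$ be an affine function which is positive on $Y$ and negative on $X\cup Z$, and put $S=P\cap\{\mu=0\}$. Let $\nu$ be an affine function which is negative wherever a segment from $Y$ to $X$ meets $S$, and positive wherever a segment from $Y$ to $Z$ meets $S$. Then $\nu$ is a cut of $S$, and with $R=S\cap\{\nu=0\}$ we have
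\[\Lambda(P,X\cup Y)=\Lambda(P,X)+\Lambda(P,Y)+\vc\,\Lambda(S,\nu)+\vd\,\Psi(R).\]
\end{lemma}
\begin{proof}
Every vertex of $S$ lies on one of the segments in question, so $\nu$ is a cut. Let $U$ be its cap. Write $A_{XY}$ for the sum of $T_P(G)$ over the faces whose vertex sets meet $X$ and $Y$ but not $Z$, and define $A_{XZ}$, $A_{YZ}$, $A_{XYZ}$ in the same way. On $G\cap S$ the function $\nu$ is negative if $G$ has type $XY$, is positive if $G$ has type $YZ$, and takes both signs if $G$ has type $XYZ$. So \eqref{cross} gives
\[A_{XY}=\ve\,A(S,U),\qquad A_{XYZ}=\ve^2\,\Psi(R).\]
It also gives
\begin{align*}
\ve\,\Psi(S_X)&=A_{XY}+A_{XZ}+A_{XYZ},\\
\ve\,\Psi(S_Y)&=A_{XY}+A_{YZ}+A_{XYZ},\\
\ve\,\Psi(S_{X\cup Y})&=A_{XZ}+A_{YZ}+A_{XYZ}.
\end{align*}
Hence $\Psi(S_X)+\Psi(S_Y)-\Psi(S_{X\cup Y})=2A(S,U)+\ve\,\Psi(R)$. Since $A(P,X\cup Y)=A(P,X)+A(P,Y)+A_{XY}$, we obtain
\begin{align*}
\Lambda(P,X\cup Y)-\Lambda(P,X)-\Lambda(P,Y)&=(\ve+2\vb)A(S,U)+\vb\ve\,\Psi(R)\\
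&=\vc\,\Lambda(S,U)+(\vc\vb+\vb\ve)\Psi(R).\qedhere
\end{align*}
\end{proof}

Perturb a cut $\lambda$ so that it takes distinct values on the vertices, and list its cap as $y_1,\dots,y_r$ in increasing order. For $i\ge2$ the lemma applies with $X=\{y_1,\dots,y_{i-1}\}$, $Y=\{y_i\}$ and $\nu_i=\lambda-\lambda(y_i)$. It gives polytopes $S_i,R_i$ such that, for $1\le j\le r$,
\begin{equation}\label{sweep}
\Lambda(P,\{y_1,\dots,y_j\})=\sum_{i=2}^j\bigl(\vc\,\Lambda(S_i,\nu_i)+\vd\,\Psi(R_i)\bigr).
\end{equation}
By induction on dimension, $\Lambda(P,\lambda)$ is a $\vc\vd$-polynomial.

A {\em cut of a degeneration} $P\dg Q$ is an affine function $\lambda$ which takes both signs on $Q$ and vanishes at no limit point. It is eventually a cut of $P$, with a fixed labelled cap. The sections by $\{\lambda=0\}$ again form a degeneration. Indeed, their type is fixed and their vertices converge. Moreover each section is the convex hull of the points where segments between vertices cross the hyperplane, so the limit is the section of $Q$. The same holds for the intersections with $\{\lambda\le0\}$.

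\begin{defn}
A stable form $H$ of degree $n$ is {\em strongly stable} if
\[\langle H,\Lambda(P,\lambda)\rangle\ge\langle H,\Lambda(Q,\lambda)\rangle\ge0\]
for every cut $\lambda$ of every degeneration $P\dg Q$ of $n$-polytopes.
\end{defn}

For $n=0$ there are no cuts, and the extra condition is empty.

\begin{thm}\label{lift}
If $H$ is stable, then $\vd H$ is strongly stable. If $H$ is strongly stable, then so is $\vc H$.
\end{thm}
\begin{proof}
Let $L$ be $\vd H$ in the first case and $\vc H$ in the second. For a polytope $S$ of dimension $\deg L-1$, with a cut $\nu$ and section $R$, put
\[\beta(S,\nu)=\langle L,\ \vc\,\Lambda(S,\nu)+\vd\,\Psi(R)\rangle.\]
This is $H(R)$ in the first case and $\langle H,\Lambda(S,\nu)\rangle$ in the second. In both cases the hypothesis gives
\begin{equation}\label{beta}
\beta(S,\nu)\ge\beta(S',\nu)\ge0\quad\text{for every cut $\nu$ of a degeneration $S\dg S'$.}
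\end{equation}
Write $L(P,U)=\langle L,\Lambda(P,U)\rangle$. By \eqref{sweep} and \eqref{beta}, $L(P,U)\ge0$ for every cap of every polytope. For the same reason $L(P,U)$ does not decrease when $U$ is enlarged by moving its hyperplane parallel to itself.

Now let $\lambda$ be a cut of $P\dg Q$. Perturb it so that distinct limit points have distinct values. Let $z_1,\dots,z_r$ be the distinct limit points with $\lambda<0$, in increasing order. Let $Y_i$ be the set of vertices of $P$ which tend to $z_i$. Put $U_i=Y_1\cup\dots\cup Y_i$, and let $U_i'$ be the set of vertices of $Q$ among $z_1,\dots,z_i$. These are caps of $P$ and of $Q$, cut off by level sets of $\lambda$. We prove by induction on $i$ that
\[L(P,U_i)\ge L(Q,U_i').\]
The point $z_1$ is a vertex of $Q$, so for $i=1$ the right side is zero. If $i>1$ and $z_i$ is not a vertex of $Q$, then in passing from $i-1$ to $i$ the right side is unchanged and the left side does not decrease.

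Suppose that $i>1$ and $z_i$ is a vertex of $Q$. Choose an affine function $\mu$ which is positive at $z_i$ and negative at all other limit points, and put $\nu=\lambda-\lambda(z_i)$. The sections by $\{\mu=0\}$ form a degeneration $S\dg S'$. For any other limit point $z$, the segment from $z_i$ to $z$ meets $S'$ at a point where $\nu$ has the sign of $\lambda(z)-\lambda(z_i)\ne0$. It follows that $\nu$ is a cut of $S\dg S'$. It also follows that Lemma \ref{three} applies, with the same $\mu$ and $\nu$, both to $Q$ with $(X,Y)=(U_{i-1}',\{z_i\})$ and, by continuity, to $P$ with $(X,Y)=(U_{i-1},Y_i)$. Therefore
\begin{align*}
L(P,U_i)-L(P,U_{i-1})&=L(P,Y_i)+\beta(S,\nu)\\
&\ge\beta(S',\nu)=L(Q,U_i')-L(Q,U_{i-1}').
\end{align*}
This completes the induction. The case $i=r$ is the required inequality for $\Lambda$.

It remains to see that $L$ is stable. Choose any cut $\lambda$ of $P\dg Q$, and pair $L$ with \eqref{two} for $P$ and for $Q$. We have just treated the first two terms. The third gives $0$ if $L=\vd H$. If $L=\vc H$ it gives the values of the stable form $H$ on the two sections.
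\end{proof}

\begin{cor}\label{sides}
If $H$ is stable, then so are $H^*$, $\vc^j\vd H$ and $H\vd\vc^j$ for all $j\ge0$.
\end{cor}
\begin{proof}
Given $P\dg Q$, put the origin in the interior of $Q$. The polar polytopes converge to $Q^*$ in the Hausdorff metric, and along a subsequence their vertices converge. So $P^*\dg Q^*$, and $H^*$ is stable. Theorem \ref{lift} covers $\vc^j\vd H$, and $H\vd\vc^j=(\vc^j\vd H^*)^*$.
\end{proof}

\section{Degenerations and their scales}

The tools in this section come from tropical geometry. The set $\Omega$ below is the positive part of a tropical linear space \cite{Sp}. Its local structure is that of \cite{AKW}, and it is tropically convex in the sense of \cite{DS}. Proposition \ref{integral} is in the spirit of the valuations of \cite{AFR}. We prove what we need.

Let $W$ be a subspace of dimension $n+1$ in the coordinate space of dimension $N$ over an ordered field. Call $W$ {\em positive} if it contains a vector with all coordinates positive. A {\em face} of $W$ is a subset $I\subset[N]=\{1,\dots,N\}$ which is the zero set of a nonnegative vector of $W$. The {\em rank} of any subset $I$ is the dimension of the coordinate projection $W|_I$. All of these notions depend only on the signs of the Pl\"ucker coordinates $p_B$ of $W$, since those signs determine its oriented matroid \cite[Ch.~3]{OM}.

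If $W$ is real and positive, the coordinate functions generate a pointed cone in $W^*$. It is the cone over an $n$-polytope $P(W)$. The faces of $W$ of rank $r$ correspond to the faces of $P(W)$ of dimension $r-1$.

From now on a {\em chain} $C=(I_1,\dots,I_l)$ is a sequence of sets
\[\emptyset=I_0\subsetneq I_1\subsetneq\dots\subsetneq I_l\subsetneq I_{l+1}=[N],\qquad l\ge0.\]
Define
\[W^C=\bigoplus_{j=1}^{l+1}\bigl\{\,y|_{I_j\setminus I_{j-1}} : y\in W,\ y|_{I_{j-1}}=0\,\bigr\}.\]
Each $I_j$ has the same rank in $W^C$ as in $W$, and $(W^C)^C=W^C$.

\begin{lemma}\label{gr}
{\rm(a)} $W^C$ is positive if and only if $W$ is positive and every $I_j$ is a face of $W$. If this holds and $W$ is real, then $P(W^C)=P(W)^C$.

{\rm(b)} If $p_B\ne0$, then $|B\cap I_j|$ is at most the rank of $I_j$. The Pl\"ucker coordinates of $W^C$ are $p_B$ when equality holds for all $j$, and $0$ otherwise.
\end{lemma}
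\begin{proof}
(a) If $I_{j-1}$ is a face, then the $j$-th summand is positive. Conversely, suppose that for each $j$ some $y_j\in W$ vanishes on $I_{j-1}$ and is positive on $I_j\setminus I_{j-1}$. Adding to $y_j$ sufficiently large multiples of $y_{j+1},y_{j+2},\dots$ in turn gives a nonnegative vector with zero set $I_{j-1}$. Over $\R$, the $j$-th summand defines the quotient of the face $I_j$ by the face $I_{j-1}$, and direct sums correspond to joins.

(b) Take a basis adapted to the subspaces $\{y\in W: y|_{I_j}=0\}$. Its matrix is block triangular, and the diagonal blocks give a basis of $W^C$.
\end{proof}

Fix a degeneration $P\dg Q$ in $\R^n$. The realizations of the labelled type $P$ form a semialgebraic set with $(x_1,\dots,x_N)$ in its closure. By the curve selection lemma \cite[Prop.~8.1.13]{BCR}, there are convergent power series $x_i(\eps)$ with $x_i(0)=x_i$ which realize $P$ for small $\eps>0$.

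Let $\K$ be the field of Hahn series in $\eps$ with real coefficients and real exponents. Write $\ord$ for the lowest exponent, and order $\K$ by the sign of the lowest coefficient. From here on, $W\subset\K^N$ is the row space of the matrix with columns $(1,x_i(\eps))$. Its Pl\"ucker coordinates have the signs that they take for small real $\eps>0$. So $W$ is positive, and its faces and their ranks are those of $P$.

For $w\in\R^N$, let $W_w\subset\R^N$ consist of the constant terms of the vectors $(\eps^{-w_i}y_i)_i$, where $y\in W$ and $\ord y_i\ge w_i$ for all $i$. This is a subspace of dimension $n+1$. Its Pl\"ucker coordinate at $B$ is the lowest coefficient of $p_B$ if $B$ minimizes
\[\ord p_B-\sum_{i\in B}w_i,\]
and is zero otherwise. To see this, rescale the coordinates so that $w=0$, and take the basis of $W$ which is the identity matrix on the columns of a minimizing $B$. All its entries have nonnegative order, and its constant terms form a basis of $W_w$.

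Consequently $W_w$ is constant on the cells of a finite hyperplane arrangement, and it is unchanged when a multiple of $\one=(1,\dots,1)$ is added to $w$. Also $P(W_0)=Q$.

Let $\one_I$ be the indicator vector of $I$. Every $\eta\in\R^N$ is, for a unique chain $C$, a multiple of $\one$ plus a combination of $\one_{I_1},\dots,\one_{I_l}$ with strictly positive coefficients. Comparing Pl\"ucker coordinates by Lemma \ref{gr}(b), we find
\begin{equation}\label{ray}
W_{w+t\eta}=\begin{cases}(W_w)^C&\text{for small }t>0,\\ (W^C)_w&\text{for large }t.\end{cases}
\end{equation}

Let $\Omega(W)$ be the set of $w$ for which $W_w$ is positive. Equivalently, it is the set of vectors $(\ord y_i)_i$ for $y\in W$ with all coordinates positive. For $w\in\Omega(W)$ put $P_w=P(W_w)$. The definitions of $W_w$ and $\Omega(W)$, and formula \eqref{ray}, apply equally to any subspace of $\K^N$.

Call a function on a real vector space {\em polyhedral} if it is a linear combination of indicator functions of closed convex polyhedra. There is a linear functional $\chi$ on such functions which takes the value $1$ on every nonempty closed convex polyhedron, bounded or not \cite[\S I.7]{Ba}. It can be computed along the fibers of a linear map and then on the target, as one checks on a single polyhedron. It vanishes on intervals $[a,b)$ and on open half-lines, and it is $(-1)^j$ on an open $j$-simplex.

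\begin{lemma}\label{one}
If $V\subset\K^N$ is a positive subspace, then $\chi(\Omega(V))=1$.
\end{lemma}
\begin{proof}
The set $\Omega(V)$ is a nonempty union of cells. It is closed, because by \eqref{ray} and Lemma \ref{gr}(a), if it contains $w+t\eta$ for small $t>0$ then it contains $w$. It is invariant under $\R\one$. It is closed under coordinatewise minimum, because positive vectors can be added.

We show by induction on $N$ that any nonempty finite union of closed polyhedra with these last two properties has $\chi=1$. Forget the last coordinate. The image is a set of the same kind. If $w,w'$ lie in one fiber and $w_N<w_N'$, then the points $\min(w+t\one,w')$, $t\ge0$, fill the segment between them. So the nonempty fibers are closed intervals, and the set has the same $\chi$ as its image.
\end{proof}

Put $\psi(w)=\Psi(P_w)$ for $w\in\Omega(W)$, and $\psi(w)=0$ elsewhere.

\begin{prop}\label{integral}
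We have $\chi(\psi)=\Psi(P)$.
\end{prop}
\begin{proof}
Fix a chain $C$ and integers $r_1,\dots,r_l$. For a subspace $V$ over $\R$ or $\K$, let $\theta(V)=1$ if $V$ is positive and each $I_j$ is a face of rank $r_j$, and let $\theta(V)=0$ otherwise. Every flag number is a sum of such functions. So it suffices to show that $f(w)=\theta(W_w)$ has $\chi(f)=\theta(W)$.

By Lemma \ref{gr}(a), $\theta(V)=\theta(V^C)$. Put $f'(w)=\theta((W^C)_w)$. We claim that $\chi(f)=\chi(f')$. If $l=0$ the functions are equal. Otherwise consider a line in the direction $\eta=\sum_j\one_{I_j}$. By \eqref{ray}, $f$ is a right continuous step function on this line, and $f'$ is the constant equal to its eventual value. So $f-f'$ is a combination of indicator functions of intervals $[a,b)$ and $(-\infty,b)$, and has $\chi=0$ on the line. The claim follows.

The space $(W^C)_w$ is a direct sum over the same blocks as $W^C$, with summands of the same dimensions. If $\theta(W)=1$, it follows that $f'$ is the indicator function of $\Omega(W^C)$, and $\chi(f')=1$ by Lemma \ref{one}. If $\theta(W)=0$, then either some rank is wrong or $\Omega(W^C)$ is empty, and $f'=0$.
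\end{proof}

Let $M=\{w\in\R^N:\min_iw_i=0\}$. For $w\in M$ put $Z(w)=\{i:w_i=0\}$. If also $w\in\Omega(W)$, let $F_w$ be the face of $P_w$ given by the smallest face of $W_w$ containing $Z(w)$. It is nonempty.

\begin{thm}\label{formula}
We have
\[\Psi(P)=\sum_{w\in M\cap\Omega(W)}\Psi(P_w,F_w).\]
Only finitely many terms are nonzero, and the term $w=0$ is $\Psi(Q)$.
\end{thm}
\begin{proof}
Let $f$ equal $\psi$ on $M$ and $0$ elsewhere. Each line parallel to $\one$ meets $M$ once, and $\psi$ is constant on it. So $\chi(f)=\chi(\psi)=\Psi(P)$.

Write $f$ as a combination of indicator functions of finitely many nonempty closed polyhedra $D\subset\R_{\ge0}^N$. Choose a linear function $\xi$ with positive coefficients which has a unique minimum point on each $D$. For a polyhedral function $\phi$ define
\[\phi_w(\eta)=\lim_{t\to0^+}\phi(w+t\eta),\qquad \iota_w(\phi)=\phi(w)-\chi\bigl(\phi_w|_{\{\xi=-1\}}\bigr).\]
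If $\phi$ is the indicator function of one of the polyhedra $D$, then $\phi_w$ is zero for $w\notin D$, and is the indicator function of the tangent cone for $w\in D$. So $\iota_w(\phi)$ is $1$ at the minimum point and $0$ elsewhere. By linearity $\chi(f)=\sum_w\iota_w(f)$, with finitely many nonzero terms. These occur only for $w$ in the closed set $M\cap\Omega(W)$.

Fix such a $w$, and write $Z=Z(w)$. The tangent cone of $M$ at $w$ is $\{\eta:\min_{i\in Z}\eta_i=0\}$. It is the disjoint union, over all chains $C$, of the relatively open simplicial cones generated by the vectors
\[\eta_I=\begin{cases}\one_I-\one&\text{if }Z\subset I,\\ \one_I&\text{otherwise,}\end{cases}\qquad I\in C.\]
By \eqref{ray} and Lemma \ref{gr}(a), the value of $f_w$ on the cone of $C$ is $\Psi(P_w^C)$ if $C$ is a chain of faces of $W_w$, and is zero otherwise.

We have $\xi(\eta_I)<0$ if $Z\subset I$, and $\xi(\eta_I)>0$ otherwise. Suppose that $C$ has $s$ members of the first kind and $s'$ of the second, and intersect its cone with $\{\xi=-1\}$. The intersection is empty if $s=0$. Otherwise it projects onto $\R_{>0}^{s'}$ with open $(s-1)$-simplices as fibers. So its value of $\chi$ is $(-1)^{s-1}$ if $s>0$ and $s'=0$, and is zero in all other cases. Therefore
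\[\iota_w(f)=\Psi(P_w)+\sum_C(-1)^{|C|}\Psi(P_w^C),\]
summed over the nonempty chains of proper faces containing $Z$. This is $\Psi(P_w,F_w)$. Finally $Z(0)=[N]$, so the term $w=0$ is $\Psi(Q,Q)=\Psi(Q)$.
\end{proof}

\section{Stability of $g$-numbers}

The study of $g$-numbers under approximation goes back to Kalai \cite{K2}; see \cite{ABN} for polytopes approaching a smooth body. Here we need to compare the loss in $g$ for a polytope with the loss for one of its facets.

\begin{prop}\label{loss}
For every degeneration $P\dg Q$ we have $g(P)\ge g(Q)$, coefficientwise. Suppose moreover that there are an affine function $\lambda$ and a facet $S$ of $P$, with vertex labels $I$, such that
\begin{itemize}
\item $\lambda$ vanishes on $S$ throughout the sequence;
\item $\lambda(x_i)<0$ for all $i\notin I$;
\item the convex hull $S'$ of the points $x_i$, $i\in I$, has dimension $n-1$.
\end{itemize}
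Then $g(P)-g(Q)\ge g(S)-g(S')$.
\end{prop}
\begin{proof}
By Theorem \ref{formula} and \eqref{relpsi},
\begin{equation}\label{gdiff}
g(P)-g(Q)=\sum_{0\ne w\in M\cap\Omega(W)}g(P_w,F_w).
\end{equation}
Every term is nonnegative by Theorem \ref{BMthm}, which proves the first statement.

For the second, include the conditions $\lambda(x_i(\eps))=0$, $i\in I$, when selecting the curve. Then $V=W|_I$ is a subspace attached to the degeneration $S\dg S'$. Formula \eqref{gdiff} for that degeneration expresses $g(S)-g(S')$ as a sum of terms $g(S_{w'},F'_{w'})$, over the nonzero $w'\in\Omega(V)$ with $\min_iw_i'=0$. Extend such a $w'$ by zeros to $w\in M$. It suffices to show that $w\in\Omega(W)$ and $g(P_w,F_w)\ge g(S_{w'},F'_{w'})$.

We first check that $W_w|_I=V_{w'}$. The inclusion $\subset$ is clear. Conversely, let $y\in V$ satisfy $\ord y_i\ge w_i'\ge0$. The points $x_i(0)$, $i\in I$, affinely span the hyperplane $\{\lambda=0\}$. So $y$ is given by an affine function on that hyperplane whose coefficients have nonnegative order. Extend it to an affine function on $\K^n$ with the same property. Its values at the remaining points $x_i(\eps)$ have order at least $0=w_i$, which gives the other inclusion.

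Next, the function $-\lambda$ gives a vector of $W_w$ which is zero on $I$ and positive elsewhere. Since $V_{w'}$ is positive, it follows that $W_w$ is positive, and that $I$ defines a facet of $P_w$ equal to $S_{w'}$. The set $Z(w)$ contains $Z(w')$ and every label outside $I$. So $F_w$ contains $F'_{w'}$ and does not lie in this facet. Now apply \eqref{facet}.
\end{proof}

\begin{prop}\label{gstrong}
The form $g_k^m$ is strongly stable.
\end{prop}
\begin{proof}
It is stable by Theorem \ref{BMthm} and Proposition \ref{loss}.

Let $\lambda$ be a cut of an $m$-polytope $P$, with cap $U$ and section $S$, and put $P^-=P\cap\{\lambda\le0\}$. The nonempty faces of $P^-$ are of three kinds. Those with all vertices in $U$ contribute $A(P,U)$ to the sum \eqref{T} for $P^-$. The truncations of faces that cross the hyperplane contribute $\ve\,\Psi(S)$. The rest are the faces $G$ of $S$, and for these $P^-/G$ is a pyramid over $S/G$. In the pyramid over $S$, the faces of the last two kinds make the same contributions, and the apex contributes $\vb\,\Psi(S)$. Hence
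\[\Lambda(P,\lambda)=\Psi(P^-)-\Psi(S*\text{point}),\]
and so
\[\langle g_k^m,\Lambda(P,\lambda)\rangle=g_k(P^-)-g_k(S)=g_k(P^-,S)\ge0.\]
If $\lambda$ is a cut of a degeneration $P\dg Q$, then $P^-\dg Q^-$ satisfies the additional hypotheses of Proposition \ref{loss}, with $S'$ the section of $Q$. Thus $g_k(P^-)-g_k(S)\ge g_k(Q^-)-g_k(S')$, as required.
\end{proof}

\begin{thm}\label{final}
Every lifted $g$-number is stable.
\end{thm}
\begin{proof}
Write $u=u'\vc^a$ and $v=\vc^bv'$, where $u'$ is a product of words of the form $\vc^j\vd$ and $v'$ is a product of words of the form $\vd\vc^j$. Either product may be empty. By Lemma \ref{gc}, $g_k^m\vc^b$ is a nonnegative combination of the forms $g_i^{m+b}$. It is therefore strongly stable, by Proposition \ref{gstrong}. Theorem \ref{lift} shows that $\vc^ag_k^m\vc^b$ is strongly stable. Attaching the factors of $u'$ and $v'$ one at a time, we see from Corollary \ref{sides} that $u\,g_k^m\,v$ is stable. The same corollary then applies to $u\,\gb_k^m\,v=(v^*g_k^m\,u^*)^*$.
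\end{proof}

Together with Lemma \ref{join}, this proves Theorem \ref{main}.

\end{document}
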